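# ERGODICITY OF SYMMETRIC RELATIONS BY COUNTING

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short, elementary proof of the theorem of Petersen and Schmidt that the Gibbs measure of a function with summable variation on a mixing subshift of finite type is ergodic for the subrelations of the homoclinic relation defined by continuous maps into groups with finite conjugacy classes. If one fixed exchange of blocks is applied to a point at various places, the resulting points fall into a bounded number of equivalence classes. The theorem follows from this by the pigeonhole principle and the approximation of Borel sets by cylinders. The same count gives the ergodicity criterion for one-sided shifts.

2020 *Mathematics Subject Classification.* Primary: 37A20, 60G09. Secondary: 37D35, 60F20.

## 1. INTRODUCTION

According to the Hewitt–Savage law [7], an event which is unaffected by finite permutations of a sequence of independent, identically distributed random variables has probability 0 or 1. Blackwell and Freedman [4] obtained a version for Markov chains. Petersen and Schmidt [8, Theorem 3.3] proved a much more general statement for Gibbs measures on subshifts of finite type. In it, the symbol counts preserved by a permutation are replaced by ordered products of the values of a continuous map $\psi$ into a group with finite conjugacy classes. Our purpose is to prove this statement directly from the definition of a Gibbs measure.

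The proof in [8] recodes the shift and replaces $\psi$ by a cohomologous map. It then shows that the values of two cocycles form groups, and realizes each value inside every set of positive measure by means of mixing and the mean ergodic theorem for a finite extension. Finally it proves that an infinite skew product is ergodic. Schmidt carried the skew product approach over to invariant abelian cocycles on general equivalence relations [9]. In [10] he used ergodic equivalence relations to show that, for any stationary sequence in a countable group with finite conjugacy classes, the two-sided tail field of the products equals that of the sequence. Together with tail triviality of Gibbs measures, this more general result also yields the theorem. For integer-valued sequences the two tail fields had been compared earlier by Berbee and den Hollander [3], using entropy. Further developments for subshifts can be found in [1, 2].

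We prove the theorem (Theorem 3.1) by a count. Let $\gamma$ exchange two blocks, and let $\gamma_k$ perform the same exchange $k$ places to the right. Applying $\gamma_k$ multiplies the ordered product by an element of a finite union of conjugacy classes, so the points $\gamma_kx$ lie in at most $N$ equivalence classes (Lemma 3.2). Thus at all but $N$ places an exchange can be traded for one made much farther away, and a distant exchange seldom affects a given measurable set. The resulting inequality (3.3) shows that saturated sets are almost invariant under $\gamma$ itself. We need no essential values, skew products, entropy or mixing, and no ergodic or martingale theorem.

Two ingredients are borrowed. The negligibility of distant changes is the idea behind the Hewitt–Savage law, and it is essential in [8, Lemma 3.4] and [9]. The uniqueness of Gibbs measures is classical; we reprove it in Section 2 by the method of bounded boundary energy (cf. [5], [6, Chapter 8]), joining blocks as in [8, Lemma 3.2]. Our contribution is the count in Section 3. The proof of the theorem is complete at the end of that section; Sections 4 and 5 treat one-sided shifts and examples.

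## 2. BACKGROUND

2.1. **Blocks and swaps.** Let $A$ be an irreducible, aperiodic $d\times d$ matrix with entries in $\{0,1\}$. Let $\Sigma_A$ be the two-sided subshift of finite type which it defines, with shift $(\sigma x)_i=x_{i+1}$. The *homoclinic relation* $R_A$ consists of the pairs of points of $\Sigma_A$ which differ in finitely many coordinates. A *block* on a finite interval $I\subset\mathbb Z$ is the restriction $u$ to $I$ of a point of $\Sigma_A$, and $[u]$ denotes the corresponding cylinder set.

Suppose that $u$ and $v$ are blocks on $I$ with the same first symbol and the same last symbol. The associated *swap* $\gamma$ replaces $u$ by $v$ in the points of $[u]$, replaces $v$ by $u$ in the points of $[v]$, and fixes all other points. It is a homeomorphism of $\Sigma_A$, and $\gamma^{-1}=\gamma$. There are countably many swaps, and their graphs cover $R_A$. For $k\in\mathbb Z$ we write
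$$\gamma_k=\sigma^{-k}\gamma\sigma^k$$
for the corresponding swap on $I+k$.

A set is *saturated* for an equivalence relation if it is a union of equivalence classes. A probability measure is *quasi-invariant* if the saturation of every null Borel set is null. It is *ergodic* if, in addition, every saturated Borel set has measure 0 or 1.

2.2. **Gibbs measures.** Let $\phi\colon\Sigma_A\to\mathbb R$ have *summable variation*, i.e. $\omega=\sum_{k\ge0}\omega_k<\infty$, where
$$\omega_k=\sup\{|\phi(x)-\phi(y)|: x_i=y_i\text{ for }|i|<k\}.$$
For $(x,y)\in R_A$ put
$$\rho(y,x)=\exp\sum_{k\in\mathbb Z}\bigl(\phi(\sigma^ky)-\phi(\sigma^kx)\bigr).$$
For every swap $\gamma$ the function $x\mapsto\rho(\gamma x,x)$ is positive and continuous, since the series converges uniformly. A *Gibbs measure* of $\phi$ is a Borel probability measure $\mu$ whose Radon–Nikodym derivative under $R_A$ is $\rho$. In other words,
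$$\mu(\gamma B)=\int_B\rho(\gamma x,x)\,d\mu(x)\tag{2.1}$$
for every swap $\gamma$ and every Borel set $B$. Such a measure is quasi-invariant under $R_A$, and hence under its subrelations.

**Proposition 2.1.** *There is exactly one Gibbs measure $\mu_\phi$ of $\phi$. It is shift-invariant and has full support. If a Borel set $E$ satisfies $\mu_\phi(E\triangle\gamma E)=0$ for every swap $\gamma$, then $\mu_\phi(E)\in\{0,1\}$.*

*Proof.* Fix $z\in\Sigma_A$. Let $\mu_n$ be the probability measure on the points $x$ agreeing with $z$ outside $[-n,n]$, with weights proportional to $\rho(x,z)$. For each $\gamma$, (2.1) holds for $\mu_n$ when $n$ is large. Since (2.1) can be tested on continuous functions, every weak\* limit point of $(\mu_n)$ is a Gibbs measure.

Next we compare Gibbs measures. Choose $L\ge1$ with $A^L>0$, and fix $n\geq 0$. For each block $u$ on $[-n,n]$ pick $z^u\in[u]$, and let $p$ be the probability vector on these blocks with $p(u)$ proportional to $\exp\sum_{|k|\le n}\phi(\sigma^kz^u)$.

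Let $u,v$ be two such blocks, and let $u'$ be one of the at most $d^{2L}$ extensions of $u$ to $[-n-L,n+L]$. Since $A^L>0$, there is an extension $v'$ of $v$ with the same end symbols as $u'$. If $\gamma$ swaps $u'$ and $v'$, then
$$\Bigl|\log\rho(\gamma x,x)-\log\frac{p(v)}{p(u)}\Bigr|\le 4\omega+2L\omega_0+2\omega=:b\qquad\text{for }x\in[u'].$$
The three terms come from the following ranges of $k$:

- for $|k|\le n$, replacing $x$ by $z^u$ and $\gamma x$ by $z^v$ changes the $k$-th summand by at most $2\omega_{n-|k|}$;
- for $n<|k|\le n+L$, the $k$-th summand has modulus at most $\omega_0$;
- for $|k|>n+L$, it has modulus at most $\omega_{|k|-n-L}$.

Hence every Gibbs measure $\mu$ satisfies $p(v)\mu[u']\le e^bp(u)\mu[v]$. Summing over $u'$ gives
$$p(v)\,\mu[u]\le C\,p(u)\,\mu[v],\qquad C=d^{2L}e^b.$$
Summing this over $u$, and separately over $v$, shows that
$$C^{-1}p(u)\le\mu[u]\le Cp(u)$$
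for every block $u$ on $[-n,n]$. So $\mu$ has full support. As $C$ does not depend on $n$, any two Gibbs measures satisfy $\mu\ge C^{-2}\nu$.

Given Gibbs measures $\mu$ and $\nu$, let $c\le1$ be the largest number with $\mu\ge c\nu$. If $c<1$, then $(\mu-c\nu)/(1-c)$ is a Gibbs measure and so dominates $C^{-2}\nu$, contrary to the choice of $c$. Therefore $c=1$ and $\mu=\nu$.

The remaining assertions follow from uniqueness. The measure $\mu_\phi\sigma^{-1}$ satisfies (2.1), so it equals $\mu_\phi$. If $E$ is as in the statement and $\mu_\phi(E)>0$, then the conditional measure $\mu_\phi(\,\cdot\mid E)$ also satisfies (2.1). It therefore equals $\mu_\phi$, and $\mu_\phi(E)=1$. $\square$

## 3. COCYCLE SUBRELATIONS ON TWO-SIDED SHIFT SPACES

Let $\mathcal G$ be a countable, discrete group with finite conjugacy classes, and let $\psi\colon\Sigma_A\to\mathcal G$ be continuous. By compactness, $\psi$ depends on finitely many coordinates and takes finitely many values. Put
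$$\Psi_K(x)=\psi(\sigma^{-K}x)\,\psi(\sigma^{-K+1}x)\cdots\psi(\sigma^Kx)$$
and
$$S_A^\psi=\{(x,y)\in R_A:\Psi_K(x)=\Psi_K(y)\text{ for all large }K\}.\tag{3.1}$$

This is the relation defined in [8, (3.13)]. Indeed, write $\Psi_K=Q_KP_K$, where $Q_K$ collects the factors with negative index. The two cocycles of [8] are the eventual values of $P_K(x)P_K(y)^{-1}$ and $Q_K(x)^{-1}Q_K(y)$, and these coincide exactly when $\Psi_K(x)=\Psi_K(y)$ for large $K$.

The relation $S_A^\psi$ is shift-invariant. To see this, note that
$$\Psi_K(\sigma x)=\psi(\sigma^{-K}x)^{-1}\,\Psi_K(x)\,\psi(\sigma^{K+1}x),$$
and that for large $K$ the two outer factors are the same for $R_A$-equivalent points.

**Theorem 3.1** (Petersen–Schmidt [8]). *If $\phi\colon\Sigma_A\to\mathbb R$ has summable variation, $\mathcal G$ is a countable, discrete group with finite conjugacy classes, and $\psi\colon\Sigma_A\to\mathcal G$ is continuous, then $\mu_\phi$ is ergodic under $S_A^\psi$.*

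We write $\mu=\mu_\phi$ and $S=S_A^\psi$. The hypothesis on $\mathcal G$ enters only through the first of the following two lemmas.

**Lemma 3.2.** *For every swap $\gamma$ there is an integer $N$ such that, for each $x\in\Sigma_A$, the points $\gamma_kx$, $k\in\mathbb Z$, lie in at most $N$ classes of $S$.*

*Proof.* Choose $M$ such that $\psi(\sigma^i\gamma x)=\psi(\sigma^ix)$ for all $x$ and all $|i|>M$. The function $g(x)=\Psi_M(\gamma x)\Psi_M(x)^{-1}$ takes finitely many values, so the set $F$ of all conjugates of these values is finite. Put $N=|F|$.

We have $\psi(\sigma^i\gamma_kx)=\psi(\sigma^ix)$ whenever $|i-k|>M$. For $K\ge|k|+M$ there are consequently $h,h'\in\mathcal G$ with
$$\Psi_K(x)=h\,\Psi_M(\sigma^kx)\,h',\qquad \Psi_K(\gamma_kx)=h\,\Psi_M(\gamma\sigma^kx)\,h'.$$
Thus
$$\Psi_K(\gamma_kx)\Psi_K(x)^{-1}=h\,g(\sigma^kx)\,h^{-1}\in F.$$

Given $N+1$ integers, take $K$ large enough for this to hold for all of them. Two of them, say $k$ and $l$, then satisfy $\Psi_K(\gamma_kx)=\Psi_K(\gamma_lx)$. The equality persists as $K$ increases, because the new factors agree. Hence $(\gamma_kx,\gamma_lx)\in S$. $\square$

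**Lemma 3.3.** *Let $\gamma$ be a swap, and let $E$ be a Borel set such that*
$$1_E(\gamma x)=1_E(\gamma_jx)\quad\text{whenever }j>0\text{ and }(\gamma x,\gamma_jx)\in S.\tag{3.2}$$
*Then $\mu(E\triangle\gamma E)=0$.*

*Proof.* Put
$$D_j=E\triangle\gamma_jE=\{x:1_E(\gamma_jx)\ne1_E(x)\}.$$
We have to show that $\mu(D_0)=0$.

First, $\mu(D_j)\to0$ as $j\to\infty$. For if $c=\max_x\rho(\gamma x,x)$, then (2.1) and shift-invariance give $\mu(\gamma_jB)\le c\mu(B)$ for all $j$ and all Borel sets $B$. If $U$ is a finite union of cylinders, then $\gamma_jU=U$ for large $j$, and so
$$\mu(D_j)\le(1+c)\,\mu(E\triangle U).$$
The right-hand side can be made arbitrarily small by the choice of $U$.

Now let $\Lambda\subset\mathbb Z$ be finite, and let $x\in\Sigma_A$. By Lemma 3.2, for all but at most $N$ elements $k\in\Lambda$ there is an $l\in\Lambda$ with $l>k$ and $(\gamma_kx,\gamma_lx)\in S$: the only exception in each class is its largest index. For such $k$ and $l$, shift-invariance of $S$ gives
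$$(\gamma\sigma^kx,\ \gamma_{l-k}\sigma^kx)\in S.$$
By (3.2), $\sigma^kx$ then lies in $D_0$ if and only if it lies in $D_{l-k}$. Therefore
$$\sum_{k\in\Lambda}1_{D_0}(\sigma^kx)\ \le\ N+\sum_{\substack{k,l\in\Lambda\\ k<l}}1_{D_{l-k}}(\sigma^kx).\tag{3.3}$$

Take $\Lambda=\{t,2t,\dots,mt\}$ and integrate, to obtain
$$m\,\mu(D_0)\le N+\sum_{1\le i<j\le m}\mu(D_{(j-i)t}).$$
Letting $t\to\infty$ gives $\mu(D_0)\le N/m$, and $m$ is arbitrary. $\square$

*Proof of Theorem 3.1.* Quasi-invariance follows from (2.1). An $S$-saturated Borel set $E$ satisfies (3.2) for every swap, so $\mu(E)\in\{0,1\}$ by Lemma 3.3 and Proposition 2.1. $\square$

## 4. COCYCLE SUBRELATIONS ON ONE-SIDED SHIFT SPACES

Let $\pi\colon\Sigma_A\to\Sigma_A^+$ be the projection onto the nonnegative coordinates, and put $\mu^+=\mu_\phi\pi^{-1}$. Let $R_A^+$ be the relation of eventual equality on $\Sigma_A^+$. Since $A$ is irreducible and aperiodic, $R_A^+$-equivalent points have $R_A$-equivalent lifts, and one of the two lifts may be prescribed. It follows that $\mu^+$ is quasi-invariant under $R_A^+$.

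Let $\psi\colon\Sigma_A^+\to\mathcal G$ depend only on $x_0,\dots,x_r$, where $r\ge1$. We also regard $\psi$ as a map on $\Sigma_A$. With $P_K(x)=\psi(x)\cdots\psi(\sigma^Kx)$, put
$$S^+=\{(x,y)\in R_A^+:P_K(x)=P_K(y)\text{ for all large }K\}.$$
For symbol counts this is, apart from countably many points, the orbit relation of the adic transformation. It need not be ergodic [8, Example 5.3]. Lemma 3.3 gives the criterion of [8, Theorem 4.3], which we state for the stationary measure $\mu^+$.

**Theorem 4.1.** *Every $S^+$-saturated Borel set is, modulo $\mu^+$, a union of cylinders on $[0,r-1]$. The measure $\mu^+$ is ergodic under $S^+$ if and only if some class of $S^+$ is dense.*

*Proof.* Let $E$ be the inverse image under $\pi$ of an $S^+$-saturated Borel set. Let $\gamma$ be a swap on an interval with left endpoint $r-1$. For $j>0$, the points $\gamma x$ and $\gamma_jx$ agree in all coordinates below $r$, so the factors of $\Psi_K$ with negative index are the same for both. If they are $S$-equivalent, their projections are therefore $S^+$-equivalent. Thus (3.2) holds, and $\mu(E\triangle\gamma E)=0$.

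Suppose that $w$ is a block on $[0,r-1]$ with $\mu(E\cap[w])>0$. By Proposition 2.1, almost every $y\in[w]$ is $R_A$-equivalent to some $x\in E\cap[w]$. Then $\pi\gamma y=\pi x$ for one of the countably many swaps $\gamma$ just considered, so that $y\in\gamma E$. Hence almost every point of $[w]$ lies in $E$, which proves the first assertion.

Suppose in addition that some class is dense, and let $w'$ be another block on $[0,r-1]$. Choose $(x,y)\in R_A$ with $x\in[w]$, $y\in[w']$ and $(\pi x,\pi y)\in S^+$. Let $\gamma$ swap the blocks of $x$ and $y$ on a long interval. As $\psi$ depends on finitely many coordinates, there is a cylinder $V\subset[w]$ around $x$ such that $\gamma V\subset[w']$ and $(\pi z,\pi\gamma z)\in S^+$ for all $z\in V$. Then $\gamma(E\cap V)\subset E\cap[w']$ has positive measure. Since $w'$ was arbitrary, $\mu(E)=1$.

Conversely, if $\mu^+$ is ergodic, then the saturation of every cylinder has full measure, so almost every class is dense. $\square$

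## 5. EXAMPLES AND REMARKS

*Example 5.1. Finite permutations.* Let $\mathcal G=\mathbb Z^d$, and let $\psi(x)$ be the unit vector indexed by $x_0$. Two points are $S_A^\psi$-equivalent when one is obtained from the other by a finite permutation of coordinates. Lemma 3.2 holds with $N=3$: a translate of the swap of $u$ and $v$ turns a $u$ into a $v$, turns a $v$ into a $u$, or does nothing. In this case (3.3) is a complete proof of the Hewitt–Savage law for two-sided Gibbs measures, given Proposition 2.1.

*Example 5.2. Free groups.* Some condition on $\mathcal G$ is needed. On the full 2-shift put $\psi(x)=a_{x_0}$, where $a_0,a_1$ freely generate $\mathcal G$. Then $\Psi_K(x)$ determines $x_{-K},\dots,x_K$. Every class of $S_A^\psi$ is a single point, and both Lemma 3.2 and Theorem 3.1 fail.

*Remark 5.3.* The proof of Lemma 3.3 does not mention the group. It shows that $\mu_\phi$ is ergodic under every shift-invariant Borel subrelation of $R_A$ which satisfies the conclusion of Lemma 3.2.
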